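\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\best}{top}
\DeclareMathOperator{\res}{res}

\title{A short proof of the characterization of\\ verifiable affirmative action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu and Zhang characterize the school choice rules and strategy-proof mechanisms under which students can check their schools and seat types against published cutoffs. We give a short proof of both characterizations that uses no outside theorem. At one school, verifiability is a pair of equations. In the reserve-first order the equations define the rule. In the open-first order they reduce to a fixed point of a monotone map on the number of open seats, and all fixed points admit the same students. Across schools, strategy-proofness expresses each school's demand in terms of outcomes at shorter preference lists, and one induction identifies the mechanism. We also correct the choice-rule characterization for schools with vacant seats.
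\end{abstract}

\section{Introduction}

A student admitted to a high school looks up two published numbers: the cutoff for its open seats and the cutoff for the seats reserved for her group. Her score meets both. To know which kind of seat she should hold, she needs a convention about which number to check first. \citet{HZ} call an outcome \emph{verifiable} if one such convention, reserve-first or open-first, lets every student recover her school and seat type from the cutoffs. They show that each convention determines whom a school admits from a given set of applicants. Their main conclusion is that, together with individual rationality and strategy-proofness, each convention singles out a deferred acceptance (DA) mechanism, up to some freedom over seat types in the open-first case.

Their proof passes through several other objects. It relates cutoffs to a notion of stability, and obtains stability from an auxiliary mechanism with subschools, analyzed as matching with contracts. It then compares open-first rules by cases on their cutoffs, and bounds the use of reserved seats by reordering the proposals in DA. The step from schools to mechanisms rests on a general theorem of \citet{DIY}, whose hypotheses require the two rules to be substitutable.

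This paper replaces that route with two observations. The first is that an open-first verifiable choice is described by one integer, the number $k$ of open seats. The best $k$ applicants take these seats, and the others compete for the reserves. The choice is verifiable when the reserves leave exactly $k$ seats over. As $k$ varies the admitted sets are nested, and at all solutions they have the same size, so they coincide. Hu and Zhang's rule is the largest solution. This one description gives the characterization, the minimal use of reserved seats, and substitutability.

The second observation is that a student weakly prefers an acceptable school $s$ to her assignment exactly when she would be unmatched after deleting $s$, and everything below it, from her list. This holds for every individually rational and strategy-proof mechanism, and it visibly holds for DA. The demand for each school is therefore determined by outcomes at profiles with shorter lists. Since demand determines admissions, induction completes the proof. The argument needs neither stability, nor student-optimality, nor the strategy-proofness of DA. We prove the last of these separately, for the converse.

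Section~\ref{sec:model} sets up the model, and Section~\ref{sec:ver} rewrites verifiability without cutoffs. Section~\ref{sec:main} states the results. Section~\ref{sec:related} discusses backward transfers, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:proofs} contains every proof. Appendix~\ref{app:examples} explains a correction to Hu and Zhang's first theorem and a convention about seat types.

\paragraph{Related Literature}
The model, the concept of verifiability, and the two theorems are due to \citet{HZ}. We know of no other proof of these theorems. The reserve-first rule goes back to \citet{HYY} and \citet{EY}, and the effect of processing open seats first is studied by \citet{DKPS}. Cutoff descriptions of matchings appear in \citet{AL} and, for reserve systems, in \citet{PSUY}.

Reading DA as the iteration of a monotone map is a familiar idea \citep{Adachi,Fleiner,HM}. Our use of it differs in that the map acts on a single integer. The closest construction is the backward transfer rule of \citet{AT}, which repeatedly revises the number of open seats. \citet{AT26} establish substitutability for a family of such transfer rules in the Indian setting.

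That stability and strategy-proofness leave at most one mechanism is also known. See \citet{AB} for the classical model, and \citet{Afacan}, \citet{HK}, and \citet{HKW} for matching with contracts. We borrow the idea of combining truncations with induction on the length of preference lists from the last two papers, and arrange it as a recursion for demand sets. Our proof that DA is strategy-proof is a compressed form of the counting argument of \citet{HM}.

\section{The Model}\label{sec:model}

We work in the model of \citet{HZ}, which has the following ingredients.
\begin{itemize}
\item There are finite sets of students $\cI$, schools $\cS$, and types $\cM$. Student $i$ has type $\tau(i)$. For $J\subseteq\cI$, the set of type-$m$ members of $J$ is $J^m$.
\item Student $i$ has a strict preference $P_i$ over $\cS\cup\{s_0\}$, with weak part $R_i$, where $s_0$ stands for being unmatched. School $s$ is \emph{acceptable} to her if $sP_is_0$. Every strict preference is allowed.
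\item School $s$ ranks students by distinct nonnegative scores $\pi_{i,s}$. It has $q_s$ seats and a reserve quota $q^m_s\ge0$ for each type $m$, with $q^o_s=q_s-\sum_m q^m_s\ge1$.
\end{itemize}
Hu and Zhang also assume $q^m_s<|\cI^m|$, which we do not need. We drop the subscript $s$ when the school is fixed.

\paragraph{Outcome}
A \textbf{seating} of $I\subseteq\cI$ at a school is a pair $(A^o,A^r)$ of disjoint subsets of $I$, the holders of open and of reserved seats, such that $|A^o|+|A^r|\le q$ and $|A^r\cap\cI^m|\le q^m$ for every $m$. It \emph{admits} $A^o\cup A^r$ and \emph{rejects} the rest of $I$. A \textbf{choice rule} $\cC$ selects a seating $\cC(I)$ of every $I$. We write $C(I)$ for the set that this seating admits.

An \textbf{outcome} $\mu$ specifies a seating at each school, with no student admitted twice. Let $\mu(i)$ be the school admitting $i$, or $s_0$ if there is none. At a profile $P$, the outcome is \textbf{individually rational} if $\mu(i)R_is_0$ for all $i$, and the \textbf{demand set} of school $s$ is
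\[
D_s(\mu,P)=\{i\in\cI: sR_i\mu(i)\}.
\]

\paragraph{Mechanism}
A \textbf{mechanism} $\psi$ maps profiles to outcomes, and $\psi_i(P)$ is the school it assigns to $i$. It has a property of outcomes if $\psi(P)$ has that property at every $P$. It is \textbf{strategy-proof} if $\psi_i(P)R_i\psi_i(P'_i,P_{-i})$ for all $P$, $i$, and $P'_i$.

\section{Verifiability without Cutoffs}\label{sec:ver}

A seating $(A^o,A^r)$ determines the following cutoffs. The reserved cutoff $c^m$ is $+\infty$ if $q^m=0$, is $0$ if fewer than $q^m$ type-$m$ students hold reserved seats, and is otherwise the lowest score among those students. The open cutoff $c^o$ is $0$ if the school has a vacant seat, and is otherwise the lowest score in $A^o$. School $s$ is \emph{achievable} for $i$ if $\pi_{i,s}\ge\min\{c^o_s,c^{\tau(i)}_s\}$, and $s_0$ is always achievable.

\begin{definition}[\citealp{HZ}]
Suppose that an outcome gives every student her favorite achievable option. It is \textbf{reserve-first verifiable} if each admitted student holds a reserved seat exactly when she meets her reserved cutoff at her school. It is \textbf{open-first verifiable} if each admitted student holds an open seat exactly when she meets the open cutoff at her school.
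\end{definition}

A seating of $I$ is verifiable in a given order if it is so as an outcome of the one-school economy with students $I$, all of whom find the school acceptable. A choice rule is verifiable in that order if all of its seatings are.

Fix a school. Let $\best_k(J)$ consist of the $\min\{k,|J|\}$ highest-ranked members of $J$, and put
\[
\res(J)=\bigcup_{m\in\cM}\best_{q^m}(J^m),\qquad
L_k(J)=J\setminus\best_k(J),\qquad
L^r(J)=J\setminus\res(J).
\]
Thus $L_k(J)$ is left over after $k$ open seats are offered to $J$, and $L^r(J)$ is left over after the reserves are offered to $J$. A member of $J$ lies in $L_k(J)$ when at least $k$ members of $J$ outrank her. A member of $J^m$ lies in $L^r(J)$ when at least $q^m$ members of $J^m$ outrank her. Also, $|\res(J)|=\sum_m\min\{q^m,|J^m|\}$. Hence:
\begin{equation}\label{M}
\text{$L_k(J)$, $L^r(J)$, and $|\res(J)|$ weakly increase with $J$, and $L_k(J)$ weakly decreases with $k$.}\tag{M}
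\end{equation}

\begin{lemma}\label{lem:eq}
An outcome $\mu$ is reserve-first verifiable at $P$ if and only if it is individually rational and its seating at each school $s$ satisfies, with $I=D_s(\mu,P)$,
\begin{equation}\label{RO}
A^r=\res(I),\qquad A^o=\best_{q-|A^r|}(I\setminus A^r).\tag{RO}
\end{equation}
The same holds for open-first verifiability, with the equations
\begin{equation}\label{OR}
A^o=\best_{q-|A^r|}(I),\qquad A^r=\res(I\setminus A^o).\tag{OR}
\end{equation}
\end{lemma}

In the one-school economy, individual rationality is automatic and the demand set is $I$. So a seating of $I$ is verifiable exactly when it solves \eqref{RO} or \eqref{OR}, according to the order.

\section{Verifiable Choice Rules and Mechanisms}\label{sec:main}

\subsection{Characterization of Choice Rules}

Hu and Zhang's two rules treat a set of applicants $I$ as follows.
\begin{itemize}
\item $\cC^{SimRO}$ gives reserved seats to the best applicants of each type, up to the quota. All other seats are open and go to the best remaining applicants.
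\item $\cC^{SimOR}$ runs DA inside the school. Each applicant first asks for an open seat and, once refused, asks for a reserved seat. In each step, the school holds the best students of each type who are asking for reserved seats, up to the quota. It uses all other seats to hold the best students who are asking for open seats, and refuses the remaining requests. The procedure ends when no new request is made.
\end{itemize}

The first rule is \eqref{RO} in words. For the second, define for $k\in\{0,\dots,q\}$
\[
\sigma_k(I)=\bigl(\best_k(I),\ \res(L_k(I))\bigr),\qquad f_I(k)=q-|\res(L_k(I))|.
\]
The pair $\sigma_k(I)$ results from offering $k$ open seats and then the reserves, and $f_I(k)$ is the number of seats that the reserves leave over. Let $k(I)$ be the largest $k$ with $k\le f_I(k)$.

\begin{lemma}\label{lem:fix}
The open-first verifiable seatings of $I$ are the pairs $\sigma_k(I)$ with $f_I(k)=k$. The largest fixed point of $f_I$ is $k(I)$, and $\cC^{SimOR}(I)=\sigma_{k(I)}(I)$.
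\end{lemma}

\begin{example}\label{ex:fix}
A school has four seats, with one reserved for type $m_1$ and one for type $m_2$. The applicants are $i_1,\dots,i_5$, in decreasing order of score. The first three have type $m_1$, student $i_5$ has type $m_2$, and the type of $i_4$ has no reserve. Then $f_I(0),\dots,f_I(4)$ equal $2,2,2,3,3$. Both fixed points, $2$ and $3$, admit $\{i_1,i_2,i_3,i_5\}$. Student $i_3$ holds a reserved seat at $k=2$ and an open seat at $k=3$, which is the choice of $\cC^{SimOR}$.
\end{example}

Verifiability constrains a choice rule one applicant set at a time, so the next theorem characterizes the verifiable choice rules.

\begin{theorem}\label{thm:rule}
Fix a school and a set of applicants $I$.
\begin{enumerate}
\item[(1)] A seating of $I$ is reserve-first verifiable if and only if it is $\cC^{SimRO}(I)$.
\item[(2)] If $|I|<q$, a seating of $I$ is open-first verifiable if and only if it is $\cC^{SimOR}(I)$. If $|I|\ge q$, it is open-first verifiable if and only if it admits $C^{SimOR}(I)$ and, for some student $j$ with an open seat in $\cC^{SimOR}(I)$, its reserved seats are held by exactly the admitted students ranked below $j$.
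\end{enumerate}
In particular, every open-first verifiable seating admits $C^{SimOR}(I)$ and gives a reserved seat to everyone who has one in $\cC^{SimOR}(I)$.
\end{theorem}

Theorem~1 of \citet{HZ} uses the condition involving $j$ for all $I$. When $0<|I|<q$ that condition is still necessary, but it is not sufficient (Example~\ref{ex:vacant}), and when $I$ is empty there is no $j$. Apart from this correction, the two statements agree.

The next lemma says that both rules are $q$-acceptant and substitutable.

\begin{lemma}\label{lem:sub}
Each of the two rules admits $\min\{q,|I|\}$ students from $I$. A student whom it rejects from $I$ is also rejected from every superset of $I$.
\end{lemma}

\subsection{Characterization of Mechanisms}

The mechanisms \textbf{SimRO} and \textbf{SimOR} run student-proposing DA with the corresponding rule at every school. In each round, each student who is not being held applies to her best acceptable school that has not yet rejected her, if there is one. Each school applies its rule to its new applicants together with the students it holds, keeps those admitted, and rejects the others. When applications stop, each school assigns seat types by applying its rule to everyone who ever applied to it.\footnote{This is the convention in Hu and Zhang's proofs. Appendix~\ref{app:examples} explains why it matters, and shows that Theorem~\ref{thm:mech} also holds if seat types are taken from the last set that the school considered.} The next lemma shows that this last step admits exactly the students being held.

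\begin{lemma}\label{lem:DA}
In SimRO and SimOR, after each round, every school holds the students whom its rule admits from all of its applicants so far. The students who ever apply to a school form its demand set in the final outcome.
\end{lemma}

Given $P$ and a school $s$ acceptable to $i$, let $P^{i,s}$ be the profile obtained by moving $s_0$ to the position just above $s$ in $P_i$. The acceptable schools of $i$ are then those she preferred to $s$.

\begin{lemma}\label{lem:rec}
Let $\psi$ be SimRO, SimOR, or any individually rational and strategy-proof mechanism. For every profile $P$ and school $s$,
\[
D_s(\psi(P),P)=\{i\in\cI: sP_is_0\ \text{ and }\ \psi_i(P^{i,s})=s_0\}.
\]
\end{lemma}

The right side involves only profiles with shorter lists. Induction then gives Theorem~2 of \citet{HZ}.

\begin{theorem}\label{thm:mech}
Let $\psi$ be an individually rational and strategy-proof mechanism.
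\begin{enumerate}
\item[(1)] If $\psi$ is reserve-first verifiable, it selects the same outcome as SimRO at every profile.
\item[(2)] If $\psi$ is open-first verifiable, then at every profile it assigns each student to the same school as SimOR, and everyone with a reserved seat under SimOR has one under $\psi$.
\end{enumerate}
\end{theorem}

The two mechanisms do satisfy the axioms.

\begin{proposition}\label{prop:conv}
SimRO and SimOR are individually rational and strategy-proof. SimRO is reserve-first verifiable, and SimOR is open-first verifiable.
\end{proposition}

Individual rationality and strategy-proofness do not depend on seat types. The open-first mechanisms satisfying the axioms are therefore exactly those that assign schools as SimOR does and seat every demand set as in Theorem~\ref{thm:rule}(2).

\section{Relation to Backward Transfers}\label{sec:related}

There is a second natural way to solve \eqref{OR}. Start with $k=q^o$ open seats, fill them, and then fill the reserves. Reset $k$ to $q^o$ plus the number of vacant reserved seats, and start over. This is the backward transfer idea of \citet{AT}, applied to all types. The new value of $k$ is $f_I(k)$. Since $f_I$ is weakly increasing and never below $q^o$, the iteration climbs to the smallest fixed point, whereas $\cC^{SimOR}$ descends to the largest. This accounts for Hu and Zhang's observation that the two procedures admit the same students, although backward transfers may use more reserved seats.

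\section{Conclusion}\label{sec:concl}

The characterization of verifiable affirmative action rests on two facts. A school's demand set determines whom it admits, because the candidate sets are nested and equally large. Outcomes at shorter preference lists determine the demand set, because of strategy-proofness. The only remaining freedom is the choice of a fixed point in the open-first order, which affects seat types alone.

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proofs for Section \ref{sec:ver}}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:eq}}]
The option $s_0$ is always achievable, and an admitted student meets the cutoff of her own seat. So everyone receives her favorite achievable option if and only if $\mu$ is individually rational and each school $s$ admits exactly those members of $I=D_s(\mu,P)$ who meet one of their two cutoffs. Combined with the verification order, the condition at $s$ reads
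\begin{align*}
\text{reserve-first:}\quad&A^r=\{i\in I:\pi_i\ge c^{\tau(i)}\},&&A^o=\{i\in I\setminus A^r:\pi_i\ge c^o\};\\
\text{open-first:}\quad&A^o=\{i\in I:\pi_i\ge c^o\},&&A^r=\{i\in I\setminus A^o:\pi_i\ge c^{\tau(i)}\}.
\end{align*}
Consider a category with $k$ seats, held by a set $H\subseteq J$. Let its cutoff $c$ be $+\infty$ if $k=0$, be $0$ if $|H|<k$, and be the lowest score in $H$ otherwise. Then
\[
H=\{i\in J:\pi_i\ge c\}\iff H=\best_k(J).
\]
Indeed, in the three cases both sides say, respectively, that $H$ is empty, that $H=J$, and that $H$ outranks the rest of $J$. Each reserve is such a category, with $k=q^m$. So are the open seats, with $k=q-|A^r|\ge1$. Substituting gives \eqref{RO} and \eqref{OR}.
\end{proof}

\subsection{Proofs for Section \ref{sec:main}}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:fix}}]
With $k=q-|A^r|$, equations \eqref{OR} say that $(A^o,A^r)=\sigma_k(I)$ and $f_I(k)=k$. Conversely, at a fixed point $\sigma_k(I)$ respects the capacity and the quotas, and solves \eqref{OR}.

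Let $k_1=q$ and $k_{n+1}=f_I(k_n)$. By \eqref{M}, $f_I$ is weakly increasing, and $f_I\le q$. So the sequence decreases to a fixed point. By induction, it stays weakly above every $k$ with $k\le f_I(k)$. Its limit is therefore $k(I)$, and no fixed point is larger.

After step $1$ of $\cC^{SimOR}$, the open seats are held by $\best_{k_1}(I)$. Suppose that after step $n$ they are held by $\best_{k_n}(I)$. Then the students who have asked for a reserved seat by step $n+1$ are those in $L_{k_n}(I)$. The reserved seats go to $\res(L_{k_n}(I))$, since anyone refused such a seat earlier is still outranked by a full quota of her type. This leaves $k_{n+1}\le k_n$ open seats, which go to $\best_{k_{n+1}}(I)$. Steps without new requests change nothing, so the procedure ends at $\sigma_{k(I)}(I)$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:rule}}]
(1) Equations \eqref{RO} are the definition of $\cC^{SimRO}(I)$.

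(2) The pair $\sigma_k(I)$ rejects $L^r(L_k(I))$, so by \eqref{M} the set it admits weakly increases with $k$. At a fixed point this set has $\min\{q,|I|\}$ members: it has $k+(q-k)$ members if $k\le|I|$, and it is all of $I$ otherwise. Nested sets of equal size coincide. By Lemma~\ref{lem:fix}, every open-first verifiable seating thus admits $A=C^{SimOR}(I)$, and its reserved seats are held by $A\setminus\best_k(I)$ for some $k\le k(I)$. This proves the last sentence of the theorem.

If $|I|<q$, the open cutoff is $0$, so all seats are open and $\cC^{SimOR}(I)$ is the only open-first verifiable seating. Now let $|I|\ge q$. A fixed point $k$ satisfies $1\le q^o\le k\le k(I)$, so the $k$th-ranked applicant serves as $j$.

Conversely, take a seating that satisfies the condition with some $j$. Then $j$ has rank $k\le k(I)$ in $I$, so $A^o=\best_k(I)$ and $|A^r|=q-k$. By nestedness, $\sigma_k(I)$ admits only members of $A$, so $\res(L_k(I))\subseteq A^r$. But $A^r$ is a subset of $L_k(I)$ that respects the quotas, and no such subset is larger than $\res(L_k(I))$. Hence $A^r=\res(L_k(I))$, and \eqref{OR} holds.
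\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:sub}}]
The count is immediate for $\cC^{SimRO}$, and was obtained above for $\cC^{SimOR}$. The two rules reject, respectively,
\[
L_{q-|\res(I)|}\bigl(L^r(I)\bigr)\qquad\text{and}\qquad L^r\bigl(L_{k(I)}(I)\bigr).
\]
Enlarge $I$. By \eqref{M}, $q-|\res(I)|$ weakly falls. So does each value of $f_I$, and hence so does $k(I)$. By \eqref{M} again, both rejected sets weakly grow.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:DA}}]
In a given round, let $B$ be a school's applicants so far, and let $J\subseteq B$ be those it now considers. By induction on rounds, each member of $B\setminus J$ is rejected from some subset of $B$. So $C(B)\subseteq J$ by Lemma~\ref{lem:sub}. The same lemma then gives $C(B)\subseteq C(J)$ and $|C(J)|\le|C(B)|$, so $C(J)=C(B)$. Finally, students apply in order of preference and stop at their assignments. They therefore apply to exactly the schools they weakly prefer to those assignments.
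\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:rec}}]
By individual rationality, only students who find $s$ acceptable can demand it. Take such a student $i$, and let $a=\psi_i(P)$ and $b=\psi_i(P^{i,s})$. We must show that $aP_is$ if and only if $b\ne s_0$.

Suppose that $\psi$ is individually rational and strategy-proof. If $b\neq s_0$, then $aR_ibP_is$, by strategy-proofness at $P$ and individual rationality at $P^{i,s}$. If $aP_is$, then $a$ is acceptable to $i$ at $P^{i,s}$, and she can obtain it by reporting $P_i$. So $b\ne s_0$.

Suppose that $\psi$ is SimRO or SimOR. The runs at $P$ and $P^{i,s}$ coincide until $i$ has been rejected by every school that she prefers to $s$. If this point is reached, then $sR_ia$ and $b=s_0$. If it is not, then $a=b$ is a school that she prefers to $s$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm:mech}}]
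Let $\varphi$ be SimRO in case (1) and SimOR in case (2). We prove the claim at each $P$ by induction on the number of pairs $(i,s)$ with $sP_is_0$. Every profile $P^{i,s}$ has fewer such pairs, so $\psi_i(P^{i,s})=\varphi_i(P^{i,s})$. By Lemma~\ref{lem:rec}, each school then has the same demand set $I$ under $\psi(P)$ and $\varphi(P)$. (If there are no such pairs, all demand sets are empty.) By Lemma~\ref{lem:eq}, $\psi(P)$ seats $I$ verifiably in the given order. By Lemma~\ref{lem:DA}, $\varphi(P)$ seats $I$ according to $\cC^{SimRO}$ or $\cC^{SimOR}$, respectively. Theorem~\ref{thm:rule} now gives the claim at $P$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:conv}}]
Students apply only to acceptable schools, so both mechanisms are individually rational. Each school applies a verifiable rule to its demand set (Lemmas~\ref{lem:fix} and~\ref{lem:DA}, and Theorem~\ref{thm:rule}(1)), so verifiability follows from Lemma~\ref{lem:eq}.

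Suppose that some report gives $i$ an option $s$ that she prefers to her truthful assignment. Then $s$ is an acceptable school. Fix the other reports and compare three runs of DA. In run~1, she makes the report that obtains $s$. In run~2, she lists her true ranking down to and including $s$. In run~3, she lists only $s$. Run~2 agrees with the truthful run until $s$ rejects her, so it leaves her unmatched.

Every application and every rejection in run~3 also occurs in runs~1 and~2. To see this, use induction on the rounds of run~3. Its first-round applications occur in both other runs, since $i$ applies to $s$ in each. If all its applications up to some round occur there, then so do the resulting rejections, by Lemmas~\ref{lem:sub} and~\ref{lem:DA}. A rejected student other than $i$ then makes the same next application, if any, in all three runs, and $i$ makes no further application in run~3.

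Since $s$ does not reject $i$ in run~1, she is matched in run~3. Any other student who is unmatched in run~3 is rejected by all of her acceptable schools, and so is unmatched in run~2. Thus run~3 matches strictly more students than run~2. But each school has weakly fewer applicants in run~3, and so admits weakly fewer students by Lemmas~\ref{lem:sub} and~\ref{lem:DA}. This is a contradiction.
\end{proof}

\section{Examples}\label{app:examples}

The first example shows why Theorem~\ref{thm:rule}(2) treats $|I|<q$ separately.

\begin{example}[A school with a vacant seat]\label{ex:vacant}
A school has three seats, one of them reserved for type $m$. Its only applicants, $i_1$ and $i_2$, have type $m$, and $i_1$ has the higher score. The rule $\cC^{SimOR}$ gives both of them open seats. The seating $(\{i_1\},\{i_2\})$ satisfies the condition in Theorem~\ref{thm:rule}(2) with $j=i_1$. It is not open-first verifiable, because the open cutoff is $0$ and $i_2$ meets it.
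\end{example}

The second shows why seat types in SimOR should be computed from all applicants.

\begin{example}[Rejected applicants affect seat types]\label{ex:labels}
A school has two seats, one of them reserved for type $m$. Its applicants are $i_1,i_2,i_3$, in decreasing order of score, and only $i_3$ has type $m$. The rule $\cC^{SimOR}$ selects $(\{i_1\},\{i_3\})$. Applied in a later round to $\{i_1,i_3\}$ alone, it would make both seats open. The rejected student $i_2$ would then meet the open cutoff.
\end{example}

Theorem~\ref{thm:mech} does not depend on this convention. Suppose that seat types are taken from the last set $J$ that a school considered, rather than from the set $B$ of all its applicants. We have $C(J)=C(B)\subseteq J\subseteq B$. Under SimRO, $\res(B)\subseteq J$ implies $\res(J)=\res(B)$, so nothing changes. Under SimOR, $\best_{k(B)}(B)\subseteq J$ and $k(J)\ge k(B)$ imply $\best_{k(B)}(B)\subseteq\best_{k(J)}(J)$. The set of students with reserved seats under SimOR can then only shrink, so the inclusion in Theorem~\ref{thm:mech}(2) still holds.

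\begin{thebibliography}{99}

\bibitem[Adachi(2000)]{Adachi}
Adachi, H. (2000). On a characterization of stable matchings. \emph{Economics Letters} 68, 43--49.

\bibitem[Afacan(2016)]{Afacan}
Afacan, M.~O. (2016). Characterizations of the cumulative offer process. \emph{Social Choice and Welfare} 47, 531--542.

\bibitem[Alcalde and Barber\`a(1994)]{AB}
Alcalde, J. and S.~Barber\`a (1994). Top dominance and the possibility of strategy-proof stable solutions to matching problems. \emph{Economic Theory} 4, 417--435.

\bibitem[Ayg\"un and Turhan(2023)]{AT}
Ayg\"un, O. and B.~Turhan (2023). How to de-reserve reserves: Admissions to technical colleges in India. \emph{Management Science} 69, 6147--6164.

\bibitem[Ayg\"un and Turhan(2026)]{AT26}
Ayg\"un, O. and B.~Turhan (2026). Reconciling affirmative action and merit in India: An axiomatic analysis. arXiv:2611.39739.

\bibitem[Azevedo and Leshno(2016)]{AL}
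Azevedo, E.~M. and J.~D. Leshno (2016). A supply and demand framework for two-sided matching markets. \emph{Journal of Political Economy} 124, 1235--1268.

\bibitem[Do\u{g}an et~al.(2025)]{DIY}
Do\u{g}an, B., K.~Imamura, and M.~B. Yenmez (2025). Market design with deferred acceptance: A recipe for characterizations. \emph{Journal of Economic Theory}.

\bibitem[Dur et~al.(2018)]{DKPS}
Dur, U., S.~D. Kominers, P.~A. Pathak, and T.~S\"onmez (2018). Reserve design: Unintended consequences and the demise of Boston's walk zones. \emph{Journal of Political Economy} 126, 2457--2479.

\bibitem[Echenique and Yenmez(2015)]{EY}
Echenique, F. and M.~B. Yenmez (2015). How to control controlled school choice. \emph{American Economic Review} 105, 2679--2694.

\bibitem[Fleiner(2003)]{Fleiner}
Fleiner, T. (2003). A fixed-point approach to stable matchings and some applications. \emph{Mathematics of Operations Research} 28, 103--126.

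\bibitem[Hafalir et~al.(2013)]{HYY}
Hafalir, I.~E., M.~B. Yenmez, and M.~A. Yildirim (2013). Effective affirmative action in school choice. \emph{Theoretical Economics} 8, 325--363.

\bibitem[Hatfield et~al.(2021)]{HKW}
Hatfield, J.~W., S.~D. Kominers, and A.~Westkamp (2021). Stability, strategy-proofness, and cumulative offer mechanisms. \emph{Review of Economic Studies} 88, 1457--1502.

\bibitem[Hatfield and Milgrom(2005)]{HM}
Hatfield, J.~W. and P.~R. Milgrom (2005). Matching with contracts. \emph{American Economic Review} 95, 913--935.

\bibitem[Hirata and Kasuya(2017)]{HK}
Hirata, D. and Y.~Kasuya (2017). On stable and strategy-proof rules in matching markets with contracts. \emph{Journal of Economic Theory} 168, 27--43.

\bibitem[Hu and Zhang(2026)]{HZ}
Hu, X. and J.~Zhang (2026). Verifiable affirmative action in centralized school admissions. arXiv:2504.04689, version dated June 4, 2026.

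\bibitem[Pathak et~al.(2024)]{PSUY}
Pathak, P.~A., T.~S\"onmez, M.~U. \"Unver, and M.~B. Yenmez (2024). Fair allocation of vaccines, ventilators and antiviral treatments: Leaving no ethical value behind in healthcare rationing. \emph{Management Science} 70, 3999--4036.

\end{thebibliography}

\end{document}
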